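\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Evs}{\operatorname{Evs}}
\newcommand{\RPhi}{\mathrm{R}\Phi}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title[Vogan's conjecture for $\mathrm{GL}_n$ by way of two flags]{Vogan's conjecture on Arthur packets\\ for $p$-adic $\mathrm{GL}_n$ by way of two flags}
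\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cunningham and Ray that Arthur packets for $p$-adic general linear groups are ABV-packets. We resolve each orbit closure twice, by images and by kernels of powers, and compare the two resolutions using the rank--nullity theorem. The proof needs no endoscopy, Fourier transform or duality of orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1993, Vogan proposed that the A-packets of a $p$-adic group can be read from the microlocal geometry of a variety of Langlands parameters \cite{Vog}, in parallel with the theory for real groups in \cite{ABV}. For general linear groups this was proved by Cunningham and Ray \cite{CR2}. Here we deduce their theorem from formal properties of vanishing cycles and linear algebra in the standard representation of the dual group.

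Let $F$ be a $p$-adic field, let $G=\GL_n$, and let
\[
\psi : W_F\times \SL_2(\CC)\times\SL_2(\CC)\to \GL_n(\CC)
\]
be an Arthur parameter, with Langlands parameter $\phi_\psi$ and infinitesimal parameter $\lambda$. In the form given to it in \cite[Section 8.3]{CFMMX}, the conjecture compares the A-packet $\Pi_\psi(G)$ with
\[
\Pi^\ABV_{\phi_\psi}(G) := \{\pi\in\Pi_\lambda(G) \mid \Evs_\psi\mathcal{P}(\pi)\neq 0\},
\]
where
\begin{itemize}
\item $\Pi_\lambda(G)$ consists of the classes of irreducible representations with infinitesimal parameter $\lambda$; these correspond to the orbits of a group $H_\lambda$ on a space $V_\lambda$ of nilpotent matrices;
\item $\mathcal{P}(\pi)$ is the intersection cohomology complex of the orbit of $\pi$;
\item $\Evs_\psi$ takes vanishing cycles at a point $x\in V_\lambda$ along a covector $y$, where $x$ and $y$ are the commuting nilpotent matrices supplied by the two copies of $\SL_2(\CC)$.
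\end{itemize}
Theorem~\ref{thm:main} states that
\[
\Pi^\ABV_{\phi_\psi}(G)=\Pi_\psi(G)
\]
for every $\psi$, and that the virtual representations attached to the two packets agree.

The proof runs as follows. Suppose that $\Evs_\psi$ does not kill the intersection cohomology complex of the orbit $C$ of $z\in V_\lambda$. We must show that $x\in C$. The closure of $C$ has two natural resolutions, one made from the images of the powers of $z$ and one from their kernels. On each of them, the function defined by $y$ must have a critical point above $x$, and such a point is a flag preserved by $y$ (Proposition~\ref{prop:flags}). For each $m$ this produces $y$-stable subspaces
\[
I\supseteq \im x^m \qquad\text{and}\qquad K\subseteq\ker x^m,
\]
which are translates under $H_\lambda$ of $\im z^m$ and $\ker z^m$, respectively. Now $\lambda$ grades $\CC^n$, and by rank--nullity the graded space $I/\im x^m$ is the graded space $\ker x^m/K$ moved up by $2m$. If these spaces are nonzero, then the action of $y$ forces the first to be centred below $m$ and the second above $-m$, which is absurd (Proposition~\ref{prop:strings}). So $I=\im x^m$ for every $m$, and $x\in C$.

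Only the step about centres uses the fact that $x$ and $y$ come from an Arthur parameter. Some such hypothesis is necessary, since $\GL_{16}$ has an ABV-packet with two members \cite{CFK}.

\subsection{Acknowledgements}

The geometric half of the argument uses known ideas. Resolutions of these orbit closures by flags are classical \cite{ADK}. The passage from critical points to stable flags is the mechanism behind Lusztig's estimate for singular supports in \cite[Section 13]{Lus}, and resolutions are used to compute $\Evs$ in examples in \cite{CFMMX} and \cite{CFK}. The step that we have not found elsewhere is the comparison of the two flags in Section~\ref{sec:strings}.

\subsection{Relation to other work}

The proof in \cite{CR2} reduces to irreducible parameters, which were treated in \cite{CR1}. The reduction relies on a Lefschetz fixed-point formula, the $p$-adic Kazhdan--Lusztig hypothesis and the irreducibility of products of Speh representations.

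The other proofs known to us, like that of \cite{CR1}, pass through a rigidity property of the orbit $C_\psi$ of $x$:
\begin{equation}\label{eq:rigid}
C_\psi\le C \ \text{ and }\ C_\psi^*\le C^* \quad\Longrightarrow\quad C=C_\psi .
\end{equation}
Here $\le$ is the closure order and $*$ is Pyasetskii duality. Riddlesden \cite{Rid} proved \eqref{eq:rigid} using the Knight--Zelevinsky description of this duality, and Lo \cite{Lo} proved it using the M{\oe}glin--Waldspurger algorithm. Recently Ciubotaru and Okada \cite[Section 4]{CO} proved it for all reductive groups, using the lengths of neutral elements of homogeneous $\mathfrak{sl}_2$-triples; this gives the simplest earlier route that we know. To pass from \eqref{eq:rigid} to the theorem, one also needs the Fourier transform of perverse sheaves, its compatibility with characteristic cycles and its relation to Pyasetskii duality. For classical groups, see \cite{CHLLRX} and \cite{CO}.

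Our argument replaces both \eqref{eq:rigid} and the reduction to it, and uses none of the tools named in the last two paragraphs. It also treats all parameters at once, with no induction and no reduction to the irreducible or the unramified case. Unlike the argument of \cite{CO}, it is particular to general linear groups.

\subsection{Notation}\label{ssec:notation}

Put $E=\CC^n$. An Arthur parameter $\psi$ is a representation of $W_F\times\SL_2(\CC)\times\SL_2(\CC)$ on $E$ that is continuous and bounded on $W_F$ and algebraic on the other two factors. We fix one. With $d_w=\diag(|w|^{1/2},|w|^{-1/2})$, set
\[
\phi_\psi(w,g)=\psi(w,g,d_w),\qquad \lambda(w)=\psi(w,d_w,d_w),
\]
and, differentiating along $\SL_2(\CC)\times\SL_2(\CC)$,
\[
x=d\psi\left(\begin{pmatrix}0&1\\0&0\end{pmatrix},0\right),\qquad
y=d\psi\left(0,\begin{pmatrix}0&0\\1&0\end{pmatrix}\right).
\]
We let $W_F$ act on $E$ by $\lambda$ and on $\End(E)$ by $\Ad\circ\lambda$. The word \emph{submodule}, and the sign $\cong$ between subspaces of $E$, refer to these actions. Both modules are sums of twists of unitary representations, so they are semisimple.

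Varieties are over $\CC$, and $\one_X$ is the constant $\ell$-adic sheaf on $X$.

\section{Preliminaries on Vogan's conjecture}\label{sec:prelim}

This section contains the definitions and the results that we quote.

\subsection{Spectral side}

The local Langlands correspondence for $G$ is a bijection between classes of irreducible smooth representations and classes of Langlands parameters. Let $\pi_\psi$ correspond to $\phi_\psi$. For $G=\GL_n$, the A-packet of $\psi$ and its virtual representation are, by definition,
\[
\Pi_\psi(G)=\{\pi_\psi\},\qquad \eta_\psi=[\pi_\psi].
\]

\subsection{Galois/geometric side}

Let $H=H_\lambda$ be the automorphism group of the module $E$. It is the product of the general linear groups of the multiplicity spaces of $E$, and it acts by conjugation on
\[
V=V_\lambda:=\{u\in\End(E)\mid \Ad(\lambda(w))u=|w|u \text{ for all } w\in W_F\}.
\]
Every $u\in V$ is nilpotent, and the images and kernels of its powers are submodules of $E$. The pair $(\lambda,u)$ is a Frobenius-semisimple Weil--Deligne representation, and two such pairs are isomorphic exactly when the elements of $V$ are $H$-conjugate. The Langlands correspondence thus gives a bijection $\pi\mapsto C_\pi$ from $\Pi_\lambda(G)$ to the set of $H$-orbits in $V$. It sends $\pi_\psi$ to the orbit $C_\psi$ of $x$. We set $\mathcal{P}(\pi)=\IC(\one_{C_\pi})$.

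We need the usual description of the orbits by ranks.

\begin{lemma}\label{lem:orbits}
Let $u,z\in V$. If $\im u^i\cong\im z^i$ for all $i$, or if $\ker u^i\cong\ker z^i$ for all $i$, then $u$ and $z$ are $H$-conjugate.
\end{lemma}

\begin{proof}
The two hypotheses are equivalent, because $E$ is semisimple and $\im u^i\cong|\cdot|^i\otimes (E/\ker u^i)$. By \cite[(4.1.5)]{Tat}, the pair $(\lambda,u)$ is a direct sum of Jordan blocks
\[
\rho\xrightarrow{\,u\,}\rho|\cdot|\xrightarrow{\,u\,}\cdots\xrightarrow{\,u\,}\rho|\cdot|^{l-1}\xrightarrow{\,u\,}0
\]
with $\rho$ irreducible. The number of blocks that start at $\rho$ and have $l>i$ is the multiplicity of $\rho|\cdot|^i$ in $\im u^i/\im u^{i+1}$. So $u$ and $z$ have the same blocks.
\end{proof}

\subsection{Vanishing cycles}\label{ssec:vc}

For a regular function $f$ on a variety $X$, let $\RPhi_f$ be the vanishing cycles functor, from complexes on $X$ to complexes on $f^{-1}(0)$. It commutes with restriction to open subsets and has the following standard properties; see \cite[Expos\'e XIII, 2.1]{SGA7} for the first two and \cite[Section 4]{Ill} for the third.
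\begin{enumerate}
\item[(V1)] If $X$ is smooth and $f$ has no critical point, then $\RPhi_f\one_X=0$.
\item[(V2)] If $p:X'\to X$ is proper, then $\RPhi_f\circ \mathrm{R}p_*\simeq \mathrm{R}p_*\circ\RPhi_{f\circ p}$.
\item[(V3)] The functor $\RPhi_f[-1]$ is exact for the perverse t-structure.
\end{enumerate}

The matrix $y$ satisfies $\Ad(\lambda(w))y=|w|^{-1}y$ and defines the linear function
\[
\xi:V\to\CC,\qquad \xi(u)=\trace(yu).
\]
Since $x$ and $y$ are nilpotent and commute, $\xi(x)=0$. The functor $\Evs_\psi$ attaches a finite-dimensional vector space to each $H$-equivariant perverse sheaf on $V$. We take two facts from its construction \cite[Proposition 7.8 and Section 7.10]{CFMMX}.
\begin{enumerate}
\item[(E1)] Up to a shift of degree, $\Evs_\psi\mathcal{P}$ is the stalk $(\RPhi_\xi\mathcal{P})_x$.
\item[(E2)] The space $\Evs_\psi\IC(\one_{C_\psi})$ has dimension $1$.
\end{enumerate}
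Fact (E2) is not special to Arthur parameters. For any orbit $C$, the sheaf $\IC(\one_C)$ has microlocal rank $1$ along $C$, because a small normal slice to $C$ meets $\overline{C}$ in a single point.

The virtual representation attached to the ABV-packet is
\begin{equation}\label{eq:eta}
\eta^{\Evs}_\psi:=\sum_{\pi\in\Pi_\lambda(G)}(-1)^{\dim C_\psi+\dim C_\pi}\,\dim\left(\Evs_\psi\mathcal{P}(\pi)\right)[\pi].
\end{equation}

\section{Stable flags}\label{sec:flags}

Let $z\in V$ and let $C$ be its orbit. Let $Z=(E=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_n=0)$ be one of the following two flags of submodules:
\[
\text{the \emph{image flag} } Z_i=\im z^i,\qquad\text{or}\qquad\text{the \emph{kernel flag} } Z_i=\ker z^{n-i}.
\]
The $H$-orbit $Y$ of $Z$ is a product of partial flag varieties, one for each multiplicity space. Put
\[
X=\{(U,u)\in Y\times V\mid uU_i\subseteq U_{i+1}\text{ for } 0\le i<n\},\qquad p:X\to V,\quad p(U,u)=u.
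\]
Then $p$ is proper, and $X$ is a homogeneous vector bundle over $Y$, so it is smooth and irreducible. Every $(U,u)\in X$ satisfies
\begin{equation}\label{eq:squeeze}
\im u^i\subseteq U_i\subseteq\ker u^{n-i},\qquad 0\le i\le n.
\end{equation}

\begin{lemma}\label{lem:resolution}
The map $p$ has image $\overline{C}$ and is an isomorphism over $C$.
\end{lemma}

\begin{proof}
For either flag, \eqref{eq:squeeze} gives $\rank u^i\le\rank z^i$ for all $i$. So the set $X^\circ\subseteq X$ on which all of these are equalities is open. It contains $p^{-1}(C)$, and in particular $(Z,z)$, so it is dense. If $(U,u)\in X^\circ$, then \eqref{eq:squeeze} shows that $U$ is the image flag, respectively the kernel flag, of $u$. Hence $u$ determines $U$, and $u\in C$ by Lemma~\ref{lem:orbits}. Thus $X^\circ=p^{-1}(C)$ maps bijectively, and therefore isomorphically, onto the smooth variety $C$. As $p$ is proper, its image is $\overline{C}$.
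\end{proof}

\begin{proposition}\label{prop:flags}
If $(\RPhi_\xi\IC(\one_C))_x\ne0$, then there is a point $(U,x)\in X$ such that $yU_i\subseteq U_i$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:resolution}, the complex $\mathcal{F}=\mathrm{R}p_*\one_X[\dim C]$ is supported on $\overline{C}$ and restricts to $\one_C[\dim C]$ on $C$. So $\IC(\one_C)$ is a composition factor of the perverse cohomology sheaf ${}^{p}H^0\mathcal{F}$. Suppose that $\xi\circ p$ has no critical point above $x$. Since $p$ is proper, it has none above some neighbourhood of $x$, and $\RPhi_\xi\mathcal{F}$ vanishes near $x$ by (V1) and (V2). By (V3), so does $\RPhi_\xi\IC(\one_C)$, contrary to hypothesis.

Let $(U,x)$ then be a critical point of $\xi\circ p$. The fibre of $X\to Y$ over $U$ is $\mathfrak{n}\cap V$, where
\[
\mathfrak{n}=\{u\in\End(E)\mid uU_i\subseteq U_{i+1}\text{ for } 0\le i<n\}.
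\]
On this fibre the linear function $\xi$ has a critical point, so it is zero. Now $\mathfrak{n}$ is a submodule of $\End(E)$ whose $|\cdot|$-isotypic component is $\mathfrak{n}\cap V$. The map $u\mapsto\trace(yu)$ is a module homomorphism from $\mathfrak{n}$ to the character $|\cdot|$, so it kills the other isotypic components too. Hence $\trace(y\mathfrak{n})=0$.

Finally, let $v\in U_i$ and let $\alpha$ be a linear form on $E$ that vanishes on $U_i$. The operator $u=\alpha(\cdot)v$ lies in $\mathfrak{n}$, so $\alpha(yv)=\trace(yu)=0$. Therefore $yv\in U_i$.
\end{proof}

\section{Comparison of images and kernels}\label{sec:strings}

Decompose $E$ under $\SL_2(\CC)\times\SL_2(\CC)$ into summands $\Sym^d\otimes\Sym^a$. Each summand has a basis of weight vectors $v_{r,s}$, with $r\in\{-d,-d+2,\dots,d\}$ and $s\in\{-a,-a+2,\dots,a\}$, such that
\[
xv_{r,s}=v_{r+2,s},\qquad yv_{r,s}=v_{r,s-2},
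\]
where a vector with an index out of range is zero. Grade $E=\bigoplus_jE_j$ by giving $v_{r,s}$ the degree $r+s$.

This grading can be read from $\lambda$. Indeed, $\lambda(w)$ acts on $E_j$ as $|w|^{j/2}\psi(w,1,1)$, and $\psi$ is bounded on $W_F$, so the eigenvalues of $\lambda(w)$ on $E_j$ have absolute value $|w|^{j/2}$. Consequently submodules of $E$ are graded, isomorphic submodules have the same dimension in each degree, and elements of $V$ raise the degree by $2$.

The \emph{centre} of a nonzero finite-dimensional graded space $M$ is
\[
c(M)=\tfrac12(\min M+\max M),
\]
where $\min M$ and $\max M$ are the least and greatest degrees that occur in $M$. A \emph{string} is a graded space with an operator $y$ of degree $-2$ and a basis $v,yv,\dots,y^av$, where $v$ is homogeneous and $y^{a+1}v=0$. In each summand above, the $v_{r,s}$ with $r$ fixed span a string with centre $r$.

\begin{lemma}\label{lem:centre}
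Let $B$ be a finite direct sum of strings.
\begin{enumerate}
\item[(a)] If $R$ is a nonzero graded $y$-stable subspace of $B$, then $c(R)\le c(S)$ for one of these strings $S$.
\item[(b)] If $Q$ is a nonzero quotient of $B$ by a graded $y$-stable subspace, then $c(Q)\ge c(S)$ for one of these strings $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $S$ so that the projection $R\to S$ is nonzero in degree $\max R$. Then $\max R\le\max S$. The image is nonzero and $y$-stable, so it contains the lowest vector of $S$. Hence $\min R\le\min S$.

(b) Choose $S$ so that the map $S\to Q$ is nonzero in degree $\min Q$. Then $\min Q\ge\min S$. The highest vector of $S$ generates $S$ under $y$, so its image is nonzero. Hence $\max Q\ge\max S$.
\end{proof}

\begin{proposition}\label{prop:strings}
Let $z\in V$ and $m\ge1$. Suppose that $I\supseteq\im x^m$ and $K\subseteq\ker x^m$ are $y$-stable submodules of $E$ with $I\cong\im z^m$ and $K\cong\ker z^m$. Then $I=\im x^m$.
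\end{proposition}

\begin{proof}
Put $R=I/\im x^m$ and $Q=\ker x^m/K$, and suppose that $R\neq0$. Rank--nullity for the two maps $z^m,x^m:E_j\to E_{j+2m}$ gives
\[
\dim K_j+\dim I_{j+2m}=\dim E_j=\dim(\ker x^m)_j+\dim(\im x^m)_{j+2m}.
\]
So $\dim R_{j+2m}=\dim Q_j$ for all $j$. In particular $Q\ne0$ and $c(R)=c(Q)+2m$.

In a summand $\Sym^d\otimes\Sym^a$, the cokernel of $x^m$ is the sum of the strings whose centre $r$ satisfies $r-2m<-d$. As $r\le d$, these have $r<m$. The kernel of $x^m$ is the sum of the strings with $r+2m>d$. As $r\ge-d$, these have $r>-m$. Applying Lemma~\ref{lem:centre} to the subspace $R$ of $E/\im x^m$ and to the quotient $Q$ of $\ker x^m$, we reach the contradiction
\[
m>c(R)=c(Q)+2m>m.\qedhere
\]
\end{proof}

\section{Main result}

\begin{theorem}[Cunningham--Ray]\label{thm:main}
Let $F$ be a $p$-adic field, let $n\ge1$, and let $\psi$ be any Arthur parameter for $G=\GL_n$ over $F$. Then
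\[
\Pi^\ABV_{\phi_\psi}(G)=\Pi_\psi(G)=\{\pi_\psi\}
\qquad\text{and}\qquad
\eta^{\Evs}_\psi=\eta_\psi=[\pi_\psi].
\]
\end{theorem}

\begin{proof}
Let $\pi\in\Pi^\ABV_{\phi_\psi}(G)$ and $z\in C_\pi$. By (E1), we may apply Proposition~\ref{prop:flags} to the image flag and to the kernel flag of $z$. Call the resulting $y$-stable flags $U$ and $U'$. For $1\le m\le n$, put
\[
I=U_m\cong\im z^m,\qquad K=U'_{n-m}\cong\ker z^m.
\]
Then $I\supseteq\im x^m$ and $K\subseteq\ker x^m$ by \eqref{eq:squeeze}, so Proposition~\ref{prop:strings} gives $\im x^m\cong\im z^m$. By Lemma~\ref{lem:orbits}, $x$ and $z$ are $H$-conjugate, which means that $\pi=\pi_\psi$.

Conversely, $\Evs_\psi\mathcal{P}(\pi_\psi)$ has dimension $1$ by (E2). So $\pi_\psi$ belongs to the ABV-packet, and the sum \eqref{eq:eta} reduces to $[\pi_\psi]$.
\end{proof}

\section{Unitary representations}

The inequalities in Section~\ref{sec:strings} have some room to spare, and this gives an extension of the theorem. For an arbitrary Langlands parameter $\phi$, the packet $\Pi^\ABV_\phi(G)$ is defined by vanishing cycles along a generic conormal covector to the orbit of $\phi$; see \cite{CFMMX} and \cite{CFK}.

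\begin{proposition}
Let $\psi=\bigoplus_k|\cdot|^{t_k}\psi_k$, where the $\psi_k$ are Arthur parameters and the $t_k$ are real numbers with $|t_k|<\frac12$. Then $\Pi^\ABV_{\phi_\psi}(G)$ consists of the single representation with Langlands parameter $\phi_\psi$.
\end{proposition}

\begin{proof}
Define $\phi_\psi$, $\lambda$, $x$ and $y$ as in Section~\ref{ssec:notation}. Add $2t_k$ to the degrees in the $k$th summand, so that the grading is again the one read from $\lambda$. The strings now have centres $r+2t_k$. Since $r$ and $m$ are integers, the inequalities $r<m$ and $r>-m$ survive this change, and Proposition~\ref{prop:strings} still holds.

Let $C\ne C_\psi$ be an orbit. By the proof of Theorem~\ref{thm:main}, for one of the two resolutions of $\overline{C}$ no flag in $p^{-1}(x)$ is $y$-stable. The conormal space to $C_\psi$ at $x$ is the vector space of all $y'$ with $\Ad(\lambda(w))y'=|w|^{-1}y'$ and $[x,y']=0$, and it contains $y$. Since $p^{-1}(x)$ is projective, the $y'$ that preserve no flag in $p^{-1}(x)$ form an open subset of this space, which is nonempty and hence dense. The proof of Proposition~\ref{prop:flags} applies with $y'$ in place of $y$, so the vanishing cycles of $\IC(\one_C)$ at $x$ along a generic $y'$ are zero. The orbit $C_\psi$ does contribute, as noted after (E2).
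\end{proof}

By Tadi\'c's classification \cite{Tad}, the Langlands parameter of every irreducible unitary representation of $\GL_n(F)$ is of this form. Its ABV-packet is therefore a singleton.

\section{Examples}

Both examples concern $\GL_4$, and in both it is enough to take $m=1$.

\begin{example}
Let $\psi(w,g_1,g_2)=\Sym^1(g_1)\oplus\Sym^1(g_2)$, the parameter studied in \cite[Section 8]{CR2}. Then $E=E_{-1}\oplus E_1$, with both summands of dimension $2$, and the orbits in $V=\Hom(E_{-1},E_1)$ are given by the rank. Both $x$ and $y$ have rank $1$. If $z=0$, then $I=0$ does not contain $\im x$. If $z$ has rank $2$, then $I=E_1$ is not $y$-stable. Only the orbit of $x$ remains.
\end{example}

\begin{example}
Neither flag suffices alone. Let $\psi(w,g_1,g_2)=\Sym^2(g_2)\oplus1$. Then $x=0$, and $E_{-2}$, $E_0$, $E_2$ have dimensions $1$, $2$, $1$.

Suppose that $z$ is nonzero on $E_{-2}$ and zero on $E_0$. Then $\im z$ is a line in $E_0$. The trivial summand of $\psi$ is a $y$-stable line in $E_0$, so the image flag does not exclude the orbit of $z$. The kernel flag does, because $K=E_0\oplus E_2$ is not $y$-stable.

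If instead $z$ is zero on $E_{-2}$ and nonzero on $E_0$, the roles are reversed. The summand $\Sym^2$ is a $y$-stable submodule isomorphic to $\ker z$, while $I=E_2$ is not $y$-stable.
\end{example}

\end{document}
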